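\documentclass[onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}{Definition}[section]
\newtheorem{construction}{Construction}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cR}{\mathcal R}
\newcommand{\cY}{\mathcal Y}
\newcommand{\eps}{\varepsilon}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\eff}{eff}
\DeclareMathOperator{\leak}{leak}

\begin{document}
\title{The Asymptotic Size of Mutually Uncorrelated Codes with Distance Constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A \emph{$(d_h,d_m)$-mutually uncorrelated} (\emph{MU}) code has minimum Hamming distance $d_h$ and keeps the prefixes of its codewords at distance $d_m$ from their suffixes. Levy and Yaakobi computed the asymptotic size of the classical MU construction and extended it to these codes, losing a factor $(\log n)^{d_m-1}$. Blackburn recently found the optimal constant for $d_h=d_m=1$. We prove an asymptotic formula for every prefix--suffix distance: for fixed $q$ and $d$, the largest $q$-ary $(1,d)$-MU code has size $(\gamma_{q,d}+o(1))q^n/(en)$. The constant $\gamma_{q,d}$ is positive, is given by a variational formula, and is computable. We then show that the optimal redundancy of binary $(d_h,d_m)$-MU codes is $\lfloor (d_h+1)/2\rfloor\log n+O(1)$ for all fixed $d_h,d_m$, and we attain it with linear-time encoding and decoding. We also find, up to an additive constant, the optimal redundancy of single-deletion-correcting MU codes in the edit metric and of balanced $(d_h,d_m)$-MU codes.
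\end{abstract}

\begin{IEEEkeywords}
Mutually uncorrelated codes, non-overlapping codes, synchronization, constrained coding, DNA storage.
\end{IEEEkeywords}

\section{Introduction}

A block code is \emph{mutually uncorrelated} (\emph{MU}) if no nonempty word is both a proper prefix and a proper suffix of codewords. Such codes go back to the work of Gilbert~\cite{G60} and Levenshtein~\cite{L64} on synchronization, and they serve as addresses in DNA storage~\cite{Y15}. Since addresses are written and read with errors, Levy and Yaakobi~\cite{LY} introduced $(d_h,d_m)$-MU codes, in which codewords are at distance $d_h$ from each other and prefixes are at distance $d_m$ from suffixes. Let $A_{MU}(n,q,d_h,d_m)$ be the largest size of such a code of length $n$ over $q$ symbols.

Levy and Yaakobi determined the asymptotic size of the Gilbert--Levenshtein construction. Divided by $q^n/n$, it oscillates with $n$ and has upper limit $(q-1)/(eq)$. Blackburn~\cite{B26} proved that no MU codes have a larger upper limit. Much less was known for $d_m\ge2$. The construction and the upper bound of~\cite{LY} differ by a factor of order $(\log n)^{d_m-1}$, and by a further power of $n$ when $d_h>2d_m$.

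Our main result, Theorem~\ref{thm:main}, states that for every $q\ge2$ and $d\ge1$,
$$A_{MU}(n,q,1,d)=(\gamma_{q,d}+o(1))\,\frac{q^n}{en},\qquad \gamma_{q,d}>0,$$
as $n\to\infty$ through all integers. Thus optimal codes have neither the logarithmic loss nor the oscillation. The factor $1/(en)$ is the cost of excluding overlaps in the bulk of a codeword, and it is the same for every $d$. The constant $\gamma_{q,d}$ is the value of a packing problem that involves only the two ends of a codeword. We show that it can be computed to any precision and that it decays exponentially in $d$. We do not obtain a closed form for $d\ge2$.

We also determine the optimal redundancy of binary $(d_h,d_m)$-MU codes up to an additive constant, for all $d_h$ and $d_m$. This requires improving both the construction and the converse of~\cite{LY}. The new construction keeps linear encoding and decoding time, and it also removes the $\log\log n$ term from the edit-distance codes of~\cite{LY}.

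Section~\ref{sec:defs} fixes notation and recalls earlier bounds. Section~\ref{sec:trees} develops a decomposition of words into trees, which Section~\ref{sec:main} uses to prove the asymptotic formula. Section~\ref{sec:falling} gives an encoder for an auxiliary constraint. Sections~\ref{sec:hamming}, \ref{sec:edit} and~\ref{sec:balanced} treat Hamming distance, edit distance and balanced codes, and Section~\ref{sec:conc} collects the results.

\section{Definitions, Preliminaries, and Related Work}\label{sec:defs}

Let $\Sigma_q=\{0,\dots,q-1\}$. For a word $a$ we write $|a|$ for its length, $w_H(a)$ for its Hamming weight, and $a_i^j=a_i\cdots a_j$ for a subword. The Hamming distance is $d_H$, and the edit distance $d_E$ counts insertions and deletions. The \emph{redundancy} of $\cC\subseteq\Sigma_q^n$ is $n-\log_q|\cC|$, and $\log=\log_2$. The alphabet size and the distances are fixed as $n\to\infty$. Running times count operations on integers of $O(\log n)$ bits.

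For a set $A$ of words over an alphabet $\Gamma$, put $\mu(A)=\sum_{a\in A}|\Gamma|^{-|a|}$, and let $A_{[i]}$ be the set of prefixes of length $i$ of words in $A$. Given $d$, we let $\wh A$ be the set of words obtained from words of $A$ by at most $d-1$ substitutions. These two operations commute. By $X=(X_i)_{i\in\mathbb Z}$ we denote a sequence of independent uniform symbols of $\Sigma_q$.

\begin{definition}[\cite{LY}]
A code $\cC\subseteq\Sigma_q^n$ is \textbf{$(d_h,d_m)$-MU} if its minimum Hamming distance is at least $d_h$ and
$$d_H(a_1^i,b_{n-i+1}^n)\ge\min\{i,d_m\}$$
for all $a,b\in\cC$, possibly equal, and $1\le i<n$. It is \textbf{$(d_e,d_m)$-EMU} if its minimum edit distance is at least $d_e$ and
$$d_E(a_1^i,b_{n-j+1}^n)\ge\min\{i,j,n-i,n-j,d_m\}$$
for all $a,b\in\cC$ and $1\le i,j<n$.
\end{definition}

We always take $d_m\ge1$, so codes of both kinds are MU. The largest size of a $(d_e,d_m)$-EMU code is $A_{EMU}(n,q,d_e,d_m)$, and that of an arbitrary code with Hamming distance $d_h$ is $M(n,q,d_h)$.

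The results of~\cite{G60,L64,C13,LY}, together with Blackburn's improvement~\cite{B26} of Levenshtein's upper bound~\cite{L70}, give
\begin{equation}\label{eq:known}
\limsup_{n\to\infty}\ nq^{-n}A_{MU}(n,q,1,1)=\frac{q-1}{eq}.
\end{equation}
For fixed $n$ and large $q$, see Chee~\cite{C26}. For general distances, \cite{LY} places the optimal binary redundancy, up to additive constants, between
$$\Big\lfloor\frac{\min\{d_h,2d_m\}+1}{2}\Big\rfloor\log n\quad\text{and}\quad\Big\lfloor\frac{d_h+1}{2}\Big\rfloor\log n+(d_m-1)\log\log n.$$
For the weaker requirement of being comma-free with a given index, Levenshtein~\cite{L69} obtained codes without the $\log\log n$ term.

\section{Tree Decompositions}\label{sec:trees}

We use a form of the decomposition of MU codes due to Fimmel et al.~\cite{F19} and Stanovnik et al.~\cite{S24}. Blackburn~\cite{B26} analyzed it through identity~\eqref{eq:WH} below and its truncations.

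Let $P$ be a set of nonempty words over a finite alphabet $\Gamma$. We define \emph{trees} recursively. Each tree spells a word, and it is called \emph{left} if this word is in $P$ and \emph{right} otherwise. Every symbol is a tree. Every pair consisting of a left tree followed by a right tree forms a new tree, which has these two children and spells the concatenation of their words. A tree whose word has length $i$ has \emph{length} $i$ and \emph{mass} $|\Gamma|^{-i}$.

Let $l_i$ and $r_i$ be the total masses of the left and of the right trees of length $i$, and put $L=\sum l_iz^i$ and $R=\sum r_iz^i$. By definition $L+R=z+LR$, that is,
\begin{equation}\label{eq:WH}
(1-L)(1-R)=1-z.
\end{equation}
Consequently
$$\alpha_i:=[z^i]\frac1{1-L}=1-\sum_{j\le i}r_j,\qquad \beta_i:=[z^i]\frac1{1-R}=1-\sum_{j\le i}l_j.$$
Both sequences are nonnegative and nonincreasing, and
\begin{equation}\label{eq:conv}
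\sum_{i+j=m}\alpha_i\beta_j=1\qquad(m\ge0).
\end{equation}
Note that $\alpha_i$ is the mass of all sequences of left trees of total length $i$, and $\beta_i$ is the same for right trees.

\begin{lemma}\label{lem:words}
The words of length $i$ with all nonempty prefixes in $P$ have measure at most $\alpha_i$. Those with no suffix in $P$ have measure at most $\beta_i$. A word with all nonempty proper prefixes in $P$ and no proper suffix in $P$ is spelled by a tree.
\end{lemma}
\begin{IEEEproof}
Split a word into symbols, and merge a left tree with a right tree that follows it for as long as possible. We end with a sequence of right trees followed by a sequence of left trees. In the first case there is no right tree, and in the second no left tree. In the third case two or more trees are impossible, as the first would be left and the last right.
\end{IEEEproof}

For $m\ge2$, let $\cY_m$ be the set of trees of length at least $m$ whose children are both shorter than $m$. Part (a) of the next lemma is from~\cite{B26}. The corresponding estimate for (b) in~\cite{B26} is $o(1/m)$ only when $H/\sqrt m\to\infty$, whereas we shall need $H$ independent of $m$.

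\begin{lemma}\label{lem:mass}
(a) The mass of $\cY_m$ is at most $1/m$. In particular, $l_m+r_m\le1/m$ for all $m\ge1$.

(b) The trees of length $m$ whose children both have length at least $H$ have mass at most $14/(m\sqrt H)$.
\end{lemma}
\begin{IEEEproof}
(a) Let $L_m,R_m$ consist of the terms of $L,R$ of degree less than $m$, and let $Y$ be the mass generating polynomial of $\cY_m$. Then $(1-L_m)(1-R_m)=1-z+Y$. If $L_m=0$, then $Y=0$. Otherwise choose $z_0>0$ with $L_m(z_0)=1$. Then $Y(z_0)=z_0-1$, so $z_0\ge1$ and $Y(1)\le(z_0-1)/z_0^m\le1/m$.

(b) For an integer $G\le m/2$, let $I=\{i:G\le i<2G,\ i\le m/2\}$, $a=\sum_Il_i$ and $b=\sum_Ir_{m-i}$. For $i,i'\in I$, a tree with children of lengths $i$ and $m-i'$ lies in $\cY_{m-G+1}$. Hence $ab\le2/m$, and by (a),
$$\sum_Il_ir_{m-i}\le\min\Big\{\frac{2a}m,\frac bG\Big\}\le\sqrt{\frac{2ab}{mG}}\le\frac2{m\sqrt G}.$$
Summing over $G=H,2H,4H,\dots$ gives less than $7/(m\sqrt H)$. The trees whose right child is the shorter one are treated symmetrically.
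\end{IEEEproof}

Let $1\le t<K<n/2$. In a tree of length $n$, the subtrees of length at least $n-K$ are nested. We call the smallest one the \emph{core}; it belongs to $\cY_{n-K}$. Let $m_L$ and $m_R$ be the numbers of symbols before and after the core. Define
$$\theta(t,K)=\frac{28(t+1)}{\sqrt{K-t}},\qquad \pi_t=1-\sum_{j=1}^tf_j,\qquad\text{where}\quad \frac1{1-\sum_{j\ge1}f_jz^j}=\sum_{i\ge0}\alpha_i\beta_iz^i.$$

\begin{lemma}\label{lem:core}
Among the trees of length $n$,
\begin{itemize}
\item[(a)] those with $m_L+m_R\le t$ have mass at most $\theta(t,K)/n$;
\item[(b)] those with $m_L\ge T$ have mass at most $(2/n)\sum_{i=T}^K\alpha_i$;
\item[(c)] those with $m_L+m_R>t$ have mass at most $2\pi_t/n$.
\end{itemize}
\end{lemma}
\begin{IEEEproof}
A tree grows from its core by attaching a right tree on the right whenever the current tree is left, and a left tree on the left otherwise. It is therefore determined by its core and the two sequences of attached trees. So the trees with a given core and $(m_L,m_R)=(i,j)$ have at most $\alpha_i\beta_j$ times the mass of that core. The cores have total mass at most $2/n$, and $\beta_j\le1$, which proves (b). A core of length $n-s$ with $s\le t$ has both children longer than $K-t$. Thus (a) follows from Lemma~\ref{lem:mass}(b) and~\eqref{eq:conv}.

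For (c), fix a core of length $n-s$. Draw a sequence of independent left trees, each with probability equal to its mass, stopping at each draw with probability $1-L(1)$. Independently draw a sequence of right trees in the same way, and grow the core using these sequences. A given tree with this core appears with probability equal to its mass divided by that of the core, and at most one tree of length $n$ appears. Let $\cL$ and $\cR$ be the sets of partial sums of the lengths in the two sequences, including $0$. A tree of length $n$ can appear only if $Z=\cL\cap(s-\cR)$ is nonempty.

By~\eqref{eq:conv}, $\mathbb E|Z|=1$. By the renewal equation, $f_j$ is the probability that $j$ is the least positive element of $\cL\cap\cR$. The probability that $i$ and $i+j$ are consecutive elements of $Z$ is $\alpha_if_j\beta_{s-i-j}$, as one sees by reversing the order of the steps of $\cR$ between $s-i-j$ and $s-i$. By~\eqref{eq:conv} again, the expected number of consecutive pairs is $\sum_{j\le s}f_j$. A nonempty $Z$ has $|Z|-1$ such pairs, so $\Pr(Z\ne\emptyset)=\pi_s$. This is at most $\pi_t$ for $s>t$, and summing over cores proves (c).
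\end{IEEEproof}

\begin{lemma}\label{lem:dich}
Let $L,R$ be any power series with nonnegative coefficients and no constant term that satisfy~\eqref{eq:WH}. Then $\pi_t\to0$, or $\sum\alpha_i<\infty$, or $\sum\beta_i<\infty$.
\end{lemma}
\begin{IEEEproof}
The $f_j$ are probabilities of disjoint events, as above. If $\sum\alpha_i\beta_i=\infty$, then $\sum f_j=1$ and $\pi_t\to0$. Suppose that $\sum\alpha_i\beta_i<\infty$, so that $k\alpha_k\beta_k\to0$ by monotonicity. Put
$$A_k=\sum_{i\le k}\alpha_i,\qquad B_k=\sum_{i\le k}\beta_i,\qquad x_k=\alpha_kB_k,\qquad y_k=\beta_kA_k.$$
From~\eqref{eq:conv} we get $A_kB_k\le2k+1$ and, taking $m=2k$, also $x_k+y_k\ge1$. Hence $x_ky_k<1/16$ for all $k\ge k_0$, say, and by symmetry we may assume $x_{k_0}<1/2$. If $k\ge k_0$ and $x_k<1/2$, then $y_k>1/2$, so $x_k<1/8$ and $x_{k+1}\le2x_k<1/2$. By induction $y_k>1/2$ for all $k\ge k_0$. Thus $\alpha_k/A_k<2\alpha_k\beta_k$ is summable, and $1/A_k=\prod_{i=1}^k(1-\alpha_i/A_i)$ has a positive limit.
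\end{IEEEproof}

\section{The Asymptotic Size of $(1,d)$-MU Codes}\label{sec:main}

We first describe the packing problem that defines the constant. One should think of a pair $(u,v)$ below as the two ends of a codeword whose long middle part contains a marker.

\begin{definition}
A \textbf{template} of length $t$ and depth $k\ge d$ is a nonempty set $F$ of pairs $(u,v)$ of words over $\Sigma_q$, with $|u|+|v|=t$ and $|u|,|v|\ge k$, such that for all $(u,v),(u',v')\in F$:
\begin{itemize}
\item[(T1)] for $i\le k$, the first $i$ symbols of $u$ and the last $i$ symbols of $v'$ are at Hamming distance at least $\min\{i,d\}$;
\item[(T2)] if $j=|u'|-|u|>0$, then $d_H\big(u,(u')_{j+1}^{|u'|}\big)+d_H\big(v_1^{|v'|},v'\big)\ge d$.
\end{itemize}
Let $U$ be the set of first components, and let $\rho(F)$ be the probability that $X_1^t$ has a suffix in $\wh U$. The \textbf{efficiency} and the \textbf{leak} of $F$ are
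$$\eff(F)=\frac{|F|q^{-t}}{\rho(F)},\qquad \leak(F)=\frac{\mu(U)}{\rho(F)}\sum_{i\ge k}\mu(\wh U_{[i]}).$$
\end{definition}

Let $\gamma(\eta,t)$ be the largest efficiency of a template of length $t$ with leak at most $\eta$, or $0$ if there is none. Put
$$\gamma_{q,d}=\lim_{\eta\downarrow0}\ \sup_t\gamma(\eta,t).$$

\begin{theorem}\label{thm:main}
For every $q\ge2$ and $d\ge1$,
$$\lim_{n\to\infty}nq^{-n}A_{MU}(n,q,1,d)=\frac{\gamma_{q,d}}e.$$
Moreover, $q^{-C_qd}\le\gamma_{q,d}\le(1-1/q)^{d-1}$, where $C_q$ depends only on $q$.
\end{theorem}

Comparison with~\eqref{eq:known} gives $\gamma_{q,1}=(q-1)/q$. To prove the theorem, we first turn templates into codes and then extract templates from arbitrary codes.

\subsection{Lower Bound}

Codewords contain a marker but must avoid every word close to one. In~\cite{LY} the marker is a single run of zeros, whose neighborhood is larger by a factor of order $(\log n)^{d-1}$. We use a set of markers that is almost as large as its neighborhood.

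\begin{lemma}\label{lem:marker}
For every $\eps>0$ there is $\Lambda$ with the following property. For every $\tau>0$ and all large $n$ there are $\kappa=\Theta(\log n)$ and $\cM\subseteq\Sigma_q^\kappa$ such that
\begin{gather}
\tau/n\le\mu(\cM)\le\mu(\wh\cM)\le(1+\eps+o(1))\tau/n,\qquad \sum_{j=1}^\kappa\mu(\wh\cM_{[j]})\le\Lambda,\label{eq:M1}\\
\sum_{0<|j|<\kappa}\Pr\big(X_{j+1}^{j+\kappa}\in\wh\cM\ \big|\ X_1^\kappa\in\cM\big)=o(1).\label{eq:M2}
\end{gather}
\end{lemma}
\begin{IEEEproof}
Choose an integer $H$ with $3^{1/H}\le1+\eps$. By the central limit theorem there is $J\ge3$ such that $X_1^J$ has at least $J/q+Hd+1$ zeros with probability at least $1/3$. The \emph{score} of a word is its number of zeros minus $1/q+1/J$ times its length. Let $W(a,\ell)$ be the set of words of length $\ell$ all of whose prefixes have score at least $-a$, and let $g(a,\ell)=\mu(W(a,\ell))$.

For fixed $a$, Hoeffding's inequality shows that $g(a,\ell)$ decays exponentially in $\ell$. It therefore gives an explicit integer $\Lambda\ge1+\sum_\ell g(J+Hd,\ell)$. Appending a zero shows that $g(a,\ell+1)\ge g(a,\ell)/q$. Prepending a word of length $J$ and score at least $Hd$ shows that
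\begin{equation}\label{eq:three}
g(J,\ell)\ge g(J,\ell+J)\ge g(J+Hd,\ell)/3.
\end{equation}

Let $\ell=\Theta(\log n)$ be the largest integer with $g(J,\ell)\ge\tau/n$. By~\eqref{eq:three}, some $a\in\{J,J+d,\dots,J+(H-1)d\}$ has $g(a+d,\ell)\le(1+\eps)g(a,\ell)$, and $\zeta=\tau/(ng(a,\ell))$ lies in $[1/(3q),1]$. Let $Z$ be the smallest Hamming ball about $0^\ell$ with $\mu(Z)\ge\zeta$. Every Hamming sphere has measure $O(\ell^{-1/2})$, so $\mu(\wh Z)=\zeta+o(1)$. Put $\kappa=2\ell$ and $\cM_0=W(a,\ell)Z$. A substitution changes a score by at most $1$, so $\wh\cM_0\subseteq W(a+d,\ell)\wh Z$. This gives~\eqref{eq:M1} for $\cM_0$, since the terms with $j>\ell$ contribute $O(\ell/n)$.

Every translate $\cM=\cM_0+z$, with addition modulo $q$, also satisfies~\eqref{eq:M1}. Choose $z$ uniformly at random. For $j\ne0$ the word $X_{j+1}^{j+\kappa}-X_1^\kappa$ is uniform, so $X_1^\kappa-z$ and $X_{j+1}^{j+\kappa}-z$ are independent and uniform. The sum in~\eqref{eq:M2} thus has mean $(2\kappa-2)\mu(\wh\cM_0)=o(1)$, and some $z$ works.
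\end{IEEEproof}

\begin{construction}\label{con:template}
Let $F$ be a template of length $t$ and depth $k$, and take $\cM$ from Lemma~\ref{lem:marker} with $\tau=1/\rho(F)$. The code $\cC_1$ consists of the words $umxv$ of length $n$, with $(u,v)\in F$ and $m\in\cM$, that have
\begin{itemize}
\item[(i)] no subword $\hat u\hat m$, with $\hat u\in\wh U$ and $\hat m\in\wh\cM$, in which $\hat m$ starts at a position other than $|u|+1$;
\item[(ii)] no suffix in $\wh U_{[i]}$ for $i\ge k$, and none in $\wh U\wh\cM_{[j]}$ for $1\le j\le\kappa$.
\end{itemize}
\end{construction}

\begin{lemma}\label{lem:lower}
The code $\cC_1$ is $(1,d)$-MU, and
$$\liminf_{n\to\infty}n\mu(\cC_1)\ge e^{-1-\eps}\eff(F)-(1+\Lambda)\leak(F).$$
\end{lemma}
\begin{IEEEproof}
Compare the prefix of length $i<n$ of a codeword $umxv$ with the suffix of length $i$ of a codeword $u'm'x'v'$. The required distance follows from (T1) if $i\le k$, and from (ii) if $k<i<|u|+\kappa$. For larger $i$, by (i), a distance below $d$ would force $m$ to be aligned with $m'$. Then $|u'|-|u|=n-i>0$, and (T2) gives distance at least $d$.

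By (i), each codeword comes from only one admissible tuple $(u,m,x,v)$. Fix $(u,v)$ and choose $m\in\cM$ and $x$ uniformly. Consider first the violations of (i) in which $\hat m$ meets $m$, meets $v$, or starts in the first $t$ positions of $x$. Fixing $u$ and $v$ increases probabilities by a factor of at most $q^t$, so by~\eqref{eq:M1} and~\eqref{eq:M2} these violations have total probability $o(1)$. Each of the other positions of $\hat m$, at most $n$ in number, gives an event of probability $p=\rho(F)\mu(\wh\cM)\le(1+\eps+o(1))/n$ that depends on $\kappa+t$ consecutive symbols of $x$. By the general form of the Lov\'asz local lemma~\cite{AS}, none of these events occurs with probability at least $(1-(1+o(1))p)^n$. So (i) holds with probability at least $e^{-1-\eps}-o(1)$.

Next fix $u$ and $m$, and choose all the remaining symbols uniformly. By the union bound, (ii) fails with probability at most $(1+\Lambda)\sum_{i\ge k}\mu(\wh U_{[i]})$. Summing over $u$ and $m$ and subtracting, we obtain
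$$\mu(\cC_1)\ge\rho(F)\mu(\cM)\big(e^{-1-\eps}\eff(F)-(1+\Lambda)\leak(F)-o(1)\big).$$
Finally, $\rho(F)\mu(\cM)\ge1/n$.
\end{IEEEproof}

\subsection{Upper Bound}

Let $\cC$ be a $(1,d)$-MU code of length $n>d$. Let $p_i$ and $s_i$ be the measures of its sets of prefixes and suffixes of length $i$, with $p_0=s_0=1$. We call the words of $\wh\cC_{[i]}$, for $1\le i<n$, \emph{near-prefixes}.

We wish to apply Section~\ref{sec:trees} to the near-prefixes. The obstacle is that every word shorter than $d$ is one. We therefore attach a binary \emph{flag} to each symbol, so that $\Gamma=\Sigma_q\times\{0,1\}$, and let $P$ consist of the flagged near-prefixes whose first flag is $0$. This set is closed under taking nonempty prefixes. A \emph{lift} of a codeword is a flagging whose first flag is $0$ and whose last $d$ flags are $1$. All nonempty proper prefixes of a lift are in $P$. No proper suffix is: it starts with flag $1$ if its length is at most $d$, and otherwise it is not a near-prefix. By Lemma~\ref{lem:words}, every lift is spelled by a tree, and
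\begin{equation}\label{eq:flag}
\mu(\wh\cC_{[i]})\le2\alpha_i,\qquad s_i\le2^d\beta_i\qquad(i<n).
\end{equation}
Primes will denote the same quantities for the code obtained by reversing all codewords, which is also $(1,d)$-MU.

Let $c=\limsup nq^{-n}A_{MU}(n,q,1,d)$, which is finite by~\eqref{eq:known}. Choose a sequence of codes with $n\to\infty$ and $n\mu(\cC)\to c$ along which each of $p_i,s_i,l_i,r_i,l_i',r_i'$ converges. The limit lies in the set $\Omega$ of all sequences $(p_i,s_i,l_i,r_i,l'_i,r'_i)_{i\ge1}$ with entries in $[0,1]$ that satisfy
$$(1-L)(1-R)=(1-L')(1-R')=1-z,\qquad s_i\le2^d\beta_i,\qquad p_i\le2^d\beta_i'.$$
The next lemma refers to the limit values. Note that $\alpha_i$, $\beta_i$ and $\pi_t$ are polynomials in finitely many coordinates.

\begin{lemma}\label{lem:three}
For all $K>t\ge1$,
\begin{align}
c&\le\theta(t,K)+2\sum_{t<i+j\le K}p_is_j,\label{eq:A}\\
c&\le2^{d+2}\pi_t.\label{eq:B}
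\end{align}
If $T,w\ge1$, $k\ge\max\{T,d\}$, $t=2k+w-1$, $K>t+T$ and $2T\sum_{i=k}^t\alpha_i<\eta$, then
\begin{equation}\label{eq:C}
c\le E+\frac tw\cdot\frac{\gamma(\eta,t)}e,\qquad\text{where}\quad E=2^{d+2}\Big(\theta(t+T,K)+2\sum_{i=T}^K\alpha_i\Big).
\end{equation}
Statements~\eqref{eq:B} and~\eqref{eq:C} also hold for the primed quantities.
\end{lemma}
\begin{IEEEproof}
For~\eqref{eq:A}, use instead the trees over $\Sigma_q$ defined by the set of nonempty proper prefixes of codewords. Every codeword is spelled by such a tree. Those with $(m_L,m_R)=(i,j)$ consist of a prefix, a tree of length $n-i-j>n/2$, and a suffix. By Lemma~\ref{lem:mass}(a) they have measure at most $2p_is_j/n$. Lemma~\ref{lem:core}(a) accounts for $i+j\le t$.

For~\eqref{eq:B}, the lifts have measure $2^{-d-1}\mu(\cC)$, which is at most $(\theta(t,K)+2\pi_t+o(1))/n$ by Lemma~\ref{lem:core}(a),(c). Let $n\to\infty$ and then $K\to\infty$. We prove~\eqref{eq:C} in three parts.

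\medskip\noindent\emph{Part 1: Discarding codewords.}
Call a codeword $b$ \emph{bad} if $b_j^{n-t}$ is a near-prefix for some $j$ with $T<j\le n-K$. For each bad $b$ fix such a $j$, and consider the lifts of $b$ whose $j$th flag is $0$. They form a fraction $2^{-d-2}$ of all flaggings of $b$. We claim that a tree spelling such a lift has $m_L\ge T$ or $m_L+m_R\le t+T$.

Otherwise position $j$ lies in the core and is not its first position, and the core ends before position $n-t$. The largest subtree starting at $j$ then lies inside the core and is a right child, so its word is not in $P$. But this word is a prefix of the flagged word $b_j^{n-t}$, which is in $P$. This contradiction proves the claim. By Lemma~\ref{lem:core}(a),(b), the set $\cC^*$ of codewords that are not bad satisfies
\begin{equation}\label{eq:good}
n\mu(\cC^*)\ge c-E-o(1).
\end{equation}

\medskip\noindent\emph{Part 2: Extracting templates.}
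For $m\in\Sigma_q^{n-t}$ let
$$F_m=\{(u,v):\ umv\in\cC^*,\ |u|,|v|\ge k\},$$
and let $U_m$ be its set of first components. If $F_m$ is nonempty, it is a template of length $t$ and depth $k$. Indeed, (T1) is the MU condition for short overlaps, and (T2) is the MU condition for the overlap that aligns the two copies of $m$.

Suppose that $(u,v),(u',v')\in F_m$ and $u$ is a suffix of $u'$. Then $u'mv'$ contains the prefix $um$ at position $|u'|-|u|+1$. Since $u'mv'$ is not bad, $|u'|-|u|<T$. So no word has more than $T$ suffixes in $U_m$, and $\mu(U_m)\le T\rho(F_m)$. By~\eqref{eq:flag}, for large $n$ all these templates have leak at most $\eta$. Hence $|F_m|q^{-t}\le\gamma(\eta,t)\rho(F_m)$, where $\rho(\emptyset)=0$. Every codeword can be split in $w$ ways, so averaging over $m$ gives
\begin{equation}\label{eq:avg}
w\,\mu(\cC^*)\le\gamma(\eta,t)\,\varrho,\qquad\text{where}\quad\varrho=\mathbb E_m\,\rho(F_m).
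\end{equation}

\medskip\noindent\emph{Part 3: The factor $1/e$.}
By~\eqref{eq:good} and~\eqref{eq:avg}, it remains to show that $\limsup D\varrho\le1/e$, where $D=\lceil n/t\rceil$. Let $G_i$ be the event that $X_{(i-1)t+1}^{it}$ has a suffix in $\wh U_m$, for $m=X_{it+1}^{it+n-t}$. It has probability $\varrho$ and depends on $n$ consecutive symbols. Put $B=\lceil K/t\rceil+2$.

For $1\le g\le D-B$, the events $G_i$ and $G_{i+g}$ are disjoint. To see this, suppose that both occur. The first gives a codeword $b=u'm'v'\in\cC^*$ with $m'=X_{it+1}^{it+n-t}$. The second gives a near-prefix $\hat um$ in $X$ that starts inside $m'$ and extends beyond its end. Its start corresponds to position $j=|u'|+gt-|\hat u|+1$ of $b$, and $T<j\le(g+1)t\le n-K$. So $b$ is bad, a contradiction. In particular, $\varrho\le1/(D-B)$.

For $D-B<g<D$ the two events share at most $Bt$ symbols, so $\Pr(G_i\cap G_{i+g})\le q^{Bt}\varrho^2$. Also, $G_i$ is independent of $(G_{i'})_{i'\le i-D}$. Let $\omega_i$ be the probability that none of $G_1,\dots,G_i$ occurs, with $\omega_i=1$ for $i\le0$. These facts give
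$$\varrho\,\omega_{i-D}-Bq^{Bt}\varrho^2\le\omega_{i-1}-\omega_i\le\varrho\qquad(i\ge1).$$

Suppose that $D\varrho\to\lambda>0$ along a subsequence. The piecewise linear functions with value $\omega_i$ at $i/D$ are uniformly Lipschitz. Along a further subsequence they converge locally uniformly to a nonincreasing Lipschitz function $\phi\ge0$, with $\phi(x)=1$ for $x\le0$ and
$$-\phi'(x)\ge\lambda\phi(x-1)\qquad\text{for almost all }x>0.$$
We finish with a classical argument on delay inequalities~\cite{GL}. Integrating over $[x,x+1/2]$ gives $\phi(x)\ge(\lambda/2)\phi(x-1/2)$ for $x\ge0$. So $\phi>0$, and $\nu=\liminf_{x\to\infty}\phi(x-1)/\phi(x)$ lies in $[1,\infty)$. Integrating $-\phi'/\phi$ over $[x-1,x]$ now gives $\ln\nu\ge\lambda\nu$. Hence $\lambda\le(\ln\nu)/\nu\le1/e$.
\end{IEEEproof}

The next lemma shows that one of these inequalities always suffices.

\begin{lemma}\label{lem:cover}
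Let $\eps,\eta>0$. At every point of $\Omega$, the integer parameters in Lemma~\ref{lem:three} can be chosen so that one of the following holds, for the unprimed or for the primed quantities:
\begin{itemize}
\item the right side of~\eqref{eq:A} or of~\eqref{eq:B} is less than $\eps$;
\item the hypotheses of~\eqref{eq:C} hold, $E<\eps$, and $t/w<1+\eps$.
\end{itemize}
\end{lemma}
\begin{IEEEproof}
If $\sum p_i$ and $\sum s_i$ both converge, use~\eqref{eq:A} with $t$ and then $K$ large. Otherwise, by symmetry, assume $\sum s_i=\infty$. Then $\sum\beta_i=\infty$, so by Lemma~\ref{lem:dich} either $\pi_t\to0$ or $\sum\alpha_i<\infty$. In the first case use~\eqref{eq:B}. In the second use~\eqref{eq:C}, choosing $T$, $k$, $w$ and $K$ large in this order.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:main}]
We first bound the efficiency of a template $F$. Fix $(u',v')\in F$. By (T1), the last symbol of $v'$ does not occur among the first $d$ symbols of any $u\in U$. Changing the first $d-1$ symbols of each $u$ in all possible ways therefore gives a set $F'$ of at least $(1-1/q)^{1-d}|F|$ pairs. By (T2), the events ``$X_1^t$ ends with $u$ and $X_{t+1}^{2t}$ begins with $v$'', for $(u,v)\in F'$, are disjoint. Each has probability $q^{-t}$ and implies that $X_1^t$ has a suffix in $\wh U$. Thus $\eff(F)\le(1-1/q)^{d-1}$, and the same bound holds for $\gamma_{q,d}$.

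In Lemma~\ref{lem:lower}, take the supremum over templates with leak at most $\eta$, and let $\eta\to0$ and then $\eps\to0$. This shows that the lower limit in the theorem is at least $\gamma_{q,d}/e$. Lemmas~\ref{lem:three} and~\ref{lem:cover} give $c\le\eps+(1+\eps)\sup_t\gamma(\eta,t)/e$ for all $\eps,\eta>0$, so $c\le\gamma_{q,d}/e$. The bound $\gamma_{q,d}\ge q^{-C_qd}$ follows from Theorem~\ref{thm:code} below, whose proof does not use this section.
\end{IEEEproof}

\subsection{Computability of the Constant}

\begin{proposition}
There is an algorithm that, given $q$, $d$ and a precision, computes $\gamma_{q,d}$ to that precision.
\end{proposition}
\begin{IEEEproof}
Take a rational $\eps\in(0,1)$, compute $\Lambda$ as in Lemma~\ref{lem:marker}, and put $\eta=\eps/(1+\Lambda)$. For fixed parameters, each alternative in Lemma~\ref{lem:cover} is a finite system of strict polynomial inequalities with algebraic coefficients. The set $\Omega$ is cut out of a compact cube by countably many closed polynomial conditions. By compactness, finitely many of these conditions already imply that one of finitely many alternatives holds. Such an implication is decidable by Tarski's theorem~\cite{T51}, so exhaustive search finds one.

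Let $\gamma^*$ be the maximum of $\gamma(\eta,t)$ over the values of $t$ in the alternatives found. It can be computed by listing templates. Lemma~\ref{lem:three} gives $\gamma_{q,d}\le e\eps+(1+\eps)\gamma^*$, and Lemma~\ref{lem:lower} gives $\gamma_{q,d}\ge e^{-\eps}\gamma^*-e\eps$. As $\gamma^*\le1$, we get $|\gamma_{q,d}-\gamma^*|\le4\eps$.
\end{IEEEproof}

\section{The Falling Constraint}\label{sec:falling}

We now turn to efficient constructions. This section provides a substitute for the window weight limited constraint of~\cite{LY}. From here on, $n$ is large and the constants in $O(d)$ depend only on $q$.

The \emph{height} of a word $x$ is $h(x)=|x|-3w_H(x)$. Thus a zero is a step of $+1$ and any other symbol is a step of $-2$. Let $\cB_k(\Delta)$ be the set of words of length $k$ all of whose prefixes have height at least $-\Delta$, and let $\cD_k$ be the set of words in $\cB_k(0)$ of height $0$.

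\begin{definition}
A word is \textbf{low} if all its suffixes have height at most $0$. A word $y$ is \textbf{$k$-falling} if, for every position $j$ of $y$, some subword of $y1^k$ that starts at $j$ has length at most $k$ and height at most $-4d$.
\end{definition}

Let $\cG_k$ be the set of low words of length $k$. Suffixes and concatenations of low words are low.

\begin{lemma}\label{lem:walk}
We have $\mu(\cB_k(\Delta))\le(3/2)^\Delta(35/36)^k$ and $\mu(\cG_k)\ge1/3$. If $3\mid k$, then $|\cB_k(0)|\le8|\cD_k|$.
\end{lemma}
\begin{IEEEproof}
For every $q\ge2$ we have $\mathbb E(3/2)^{h(X_1)}\le35/36$. Markov's inequality gives the first bound. By the maximal inequality for nonnegative supermartingales, the walk of suffix heights reaches $1$ with probability at most $2/3$, which gives the second. For $k=3m$, the cycle lemma~\cite{DM} shows that the number of words in $\cB_k(0)$ of height $3j$ is
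$$\frac{3j+1}{k+1}\binom{k+1}{m-j}(q-1)^{m-j}\le(3j+1)2^{-j}|\cD_k|.$$
Summing over $j\ge0$ gives the third bound.
\end{IEEEproof}

Let $k_0=\Theta(\log n)$ be the least integer with $n\mu(\cB_{k_0}(4d))\le q^{-2d-4}$, and write $\cB=\cB_{k_0}(4d)$. By Lemma~\ref{lem:walk}, and because $\cB_{k_0-1}(4d)0\subseteq\cB$,
\begin{equation}\label{eq:k0}
n|\cB|\le|\cG_{k_0-2d-2}|,\qquad \mu(\cB)>q^{-2d-5}/n.
\end{equation}

The following encoder uses sequence replacement, as do those of~\cite{WI,LY}. Its input is $x\in\Sigma_q^{n'}$ with $n'\le n$.
\begin{enumerate}
\item Push the symbols of $x$ onto a stack one at a time. Whenever the top $k_0$ symbols form a word $b\in\cB$, pop them and append the block $g\,11\,1^{2d}$ to a list. Here $g\in\cG_{k_0-2d-2}$ encodes $b$ and the size of the stack after the pop.
\item Write the final stack as $x'z$, where $z$ is a possibly empty suffix of maximum height. Let $s=|z|$.
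\item Form the block $g\,001\,\langle s\rangle\,01\,1^{2d}$ of length $s+2d+c_0$. Here $\langle s\rangle$ is the binary expansion of $s$ with its digits written as $011$ and $111$, and $g$ is a low word that encodes $z$.
\item Output $x'1^{2d}$, then the block of Step 3, then the list.
\end{enumerate}

\begin{lemma}\label{lem:enc}
For a suitable $c_0$ depending only on $q$, the encoder is well defined and injective. Its output has length $n'+4d+c_0$, is low, and is $k_1$-falling for $k_1=k_0+4d+c_0$. The encoder and its inverse run in time $O(n)$.
\end{lemma}
\begin{IEEEproof}
Step 1 is possible by~\eqref{eq:k0}, and it leaves a stack with no subword in $\cB$. By the choice of $z$, the word $x'$ is low and $z\in\cB_s(0)$, so $s<k_0$. There are at most $q^s(35/36)^s$ possibilities for $z$, while $\langle s\rangle$ has length $O(\log(s+2))$. By Lemma~\ref{lem:walk}, Step 3 is therefore possible for all $s$ once $c_0$ is large enough.

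The output is parsed from the right. The two symbols before the final $1^{2d}$ of a block identify its type. A block of Step 1 has length $k_0$, and the length of the block of Step 3 is found by reading triples until $001$ appears. This recovers the final stack and the list, after which Step 1 is run backwards.

The output is a concatenation of low words, each followed by a separator $1^{2d}$, so it is low. Consider a position $j$. If the $k_0$ symbols starting at $j$ lie in $x'$, they do not form a word of $\cB$, so one of their prefixes has height below $-4d$. Otherwise, read from $j$ to the end of the first separator that starts at or after $j$, using the padding ones if necessary. This subword has length at most $k_1$ and height at most $-4d$.

Words in $\cB_k(\Delta)$, $\cG_k$ and $\cD_k$, for $k=O(\log n)$, are ranked and unranked in $O(k)$ operations from tables of path counts. Membership of the top of the stack in $\cB$ is maintained by a sliding-window minimum, which is rebuilt in $O(k_0)$ operations after each pop. There are at most $n/k_0$ pops, so the total time is $O(n)$.
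\end{IEEEproof}

\section{$(d_h,d_m)$-Mutually Uncorrelated Codes}\label{sec:hamming}

Put $d=d_m$. Fix a low binary word $\sigma$ of length $20d$ such that
\begin{equation}\label{eq:sigma}
d_H(\sigma_1^{20d-j},\sigma_{j+1}^{20d})\ge d\qquad(1\le j<d).
\end{equation}
It plays the role of the auto-cyclic vector of~\cite{LY}. Such a word exists: a random binary word is low with probability at least $1/3$, and each distance in~\eqref{eq:sigma} is binomial, so by Hoeffding's inequality~\eqref{eq:sigma} fails with probability at most $de^{-7d}<1/3$.

\begin{construction}\label{con:dyck}
Let $k$ be the least multiple of $3$ with $k>k_1+21d$. The code $\cC_2$ consists of the words
$$0^d\,w\,1^d\,\sigma\,y'\,1^d$$
of length $n$, where $w\in\cD_k$, and $y'$ is obtained from an output $y$ of the encoder by inserting any number of arbitrary symbols whose final positions are at least $k$ apart.
\end{construction}

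The inserted symbols will hold check bits, which are spread out as in~\cite{LY}.

\begin{lemma}\label{lem:sep}
For $a,b\in\cC_2$ and $1\le i<n$ there is $\ell\le i$ such that
$$w_H(b_{n-i+1}^{n-i+\ell})-w_H(a_1^\ell)\ge\min\{i,n-i,d\}.$$
\end{lemma}
\begin{IEEEproof}
Put $j=n-i$. The left side equals $(h(a_1^\ell)-h(b_{j+1}^{j+\ell}))/3$, and $h(a_1^\ell)\ge\min\{\ell,d\}$ for $\ell\le k+d$. We distinguish four cases.
\begin{enumerate}
\item If $i\le d$, take $\ell=i$. The two words are $0^i$ and $1^i$.
\item If $d<i\le k+d$, take $\ell=i$. The suffix of $b$ contains at most one inserted symbol and $y$ is low, so its height is at most $1-2d$. The left side is an integer that is at least $d-1/3$.
\item If $j\le k+d$, take $\ell=k+2d-j$. For $j\ge d$ we have $h(a_1^\ell)\ge d$ and $h(b_{j+1}^{j+\ell})\le-2d$, because the words of $\cD_k$ are low. For $j<d$ these heights are $2j-d$ and $-d-j$, and the left side equals $j$.
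\item If $i,j>k+d$, the word $b_{j+1}^{j+k}$ contains at most one inserted symbol. Its other symbols form a subword of $1^d\sigma y1^d$ of length at least $21d+k_1$. Since $1^d\sigma$ is low and $y$ is $k_1$-falling, this subword has a prefix of height at most $-4d$. So $h(b_{j+1}^{j+\ell})\le1-4d\le-3d$ for some $\ell\le k$.
\end{enumerate}
\end{IEEEproof}

\begin{theorem}\label{thm:code}
The code $\cC_2$ is $(1,d)$-MU. Its words without insertions contain a subcode of redundancy $\log_qn+O(d)$ with linear-time encoding and decoding.
\end{theorem}
\begin{IEEEproof}
Lemma~\ref{lem:sep} gives the required distance when $n-i\ge d$, and~\eqref{eq:sigma} gives it when $n-i<d$. We have $0^{4d}\cB\,0^{k-k_0-4d}\subseteq\cB_k(0)$ and $k-k_0=O(d)$. Hence $\mu(\cD_k)\ge q^{-O(d)}/n$ by Lemma~\ref{lem:walk} and~\eqref{eq:k0}. We encode $\lfloor\log_q|\cD_k|\rfloor$ message symbols in $w$ by unranking, and the others in $y$ by Lemma~\ref{lem:enc}.
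\end{IEEEproof}

For the converse we count the ends and the middle of a codeword separately. Sharper forms of the following lemma are known~\cite{BEKS,Z26}, but this one suffices.

\begin{lemma}\label{lem:ends}
Let $r=\lfloor n/4\rfloor$. In an MU code of length $n$, the pair formed by the first $r$ and the last $r$ symbols of a codeword takes at most $4q^{2r}/n$ values.
\end{lemma}
\begin{IEEEproof}
Let $P$ and $S$ be the sets of prefixes and suffixes of length $r$. The events ``$X_{i-r+1}^i\in S$ and $X_{i+1}^{i+r}\in P$'', for $0\le i\le r$, are disjoint. Indeed, if they held for $i<i'$, then $X_{i+1}^{i'}$ would be both a prefix and a suffix. Thus $(r+1)|P||S|\le q^{2r}$.
\end{IEEEproof}

\begin{theorem}\label{thm:hamming}
Fix $q,d_h,d_m$ and let $r=\lfloor n/4\rfloor$. For large $n$,
$$q^{-O(d_m)}\,\frac{M(n,q,d_h)}n\le A_{MU}(n,q,d_h,d_m)\le\frac{4q^{2r}M(n-2r,q,d_h)}n.$$
The optimal redundancy of binary $(d_h,d_m)$-MU codes is
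$$\Big\lfloor\frac{d_h+1}2\Big\rfloor\log n+O(1),$$
and it is attained with linear-time encoding and decoding.
\end{theorem}
\begin{IEEEproof}
A random translate of an optimal code of distance $d_h$ meets $\cC_2$ in $\mu(\cC_2)M(n,q,d_h)$ words on average, which gives the lower bound. Once the first and last $r$ symbols are fixed, the middle parts of the codewords form a code of distance $d_h$. So Lemma~\ref{lem:ends} gives the upper bound.

Let $q=2$ and $\tau=\lfloor(d_h-1)/2\rfloor$. The upper bound and the sphere-packing bound show that the redundancy is at least $(\tau+1)\log n-O(1)$. Conversely, apply to $wy$ a systematic encoder of a shortened BCH code, extended if $d_h$ is even. Insert its $\tau\log n+O(1)$ check bits into $y$ at fixed positions $k$ apart. The result is a subcode of $\cC_2$ with distance $d_h$. For fixed $\tau$, BCH encoding and decoding take $O(n)$ operations.
\end{IEEEproof}

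\section{MU Codes with Edit Distance}\label{sec:edit}

Lemma~\ref{lem:sep} separates prefixes from suffixes by weight, so it applies to insertions and deletions as well. We use two facts about words of equal length, both immediate from the description of $d_E$ by longest common subsequences. First, $d_E(x,y)\ge2|w_H(x)-w_H(y)|$. Second, $d_E(x,y)\ge d_E(x_1^\ell,y_1^\ell)$; see~\cite[Sec.~VII]{LY}.

\begin{theorem}\label{thm:edit}
For all fixed $q$ and $d_m$,
$$A_{EMU}(n,q,2,d_m)=\Theta(q^n/n),\qquad A_{EMU}(n,q,4,d_m)=\Theta(q^n/n^2).$$
There are binary $(4,d_m)$-EMU codes of redundancy $2\log n+O(d_m)$ with linear-time encoding and decoding.
\end{theorem}
\begin{IEEEproof}
Let $a,b\in\cC_2$ and $1\le i,j<n$. Put $m=\min\{i,j\}$ and $\delta=\min\{m,n-m,d\}$. Lemma~\ref{lem:sep} and the two facts give $d_E(a_1^m,b_{n-m+1}^n)\ge2\delta$. By the triangle inequality,
$$d_E(a_1^i,b_{n-j+1}^n)\ge\max\{|i-j|,\ 2\delta-|i-j|\}\ge\delta.$$
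So $\cC_2$ is $(2,d)$-EMU. The Tenengolts codes~\cite{T84} partition $\Sigma_q^n$ into $qn$ codes of edit distance at least $4$, and one of them contains $\Omega(q^n/n^2)$ words of $\cC_2$. The upper bounds follow from Lemma~\ref{lem:ends} as before, since a code of length $N$ and edit distance $4$ has $O(q^N/N)$ words~\cite{L65,T84}.

For the binary encoder, let $N=n-d$ and $2^{s-1}\le N<2^s$. The condition $\sum_{i\le N}ia_i\equiv0\pmod{2^s}$ gives edit distance $4$ and a linear-time decoder~\cite{L65}. Let $j_0$ be least with $2^{j_0}\ge2k$. For $0\le j<s$, insert a check bit at position $2^j$ if $j\ge j_0$, and at position $2^{s-2}+(j+1)2^{j_0}+2^j$ if $j<j_0$. For large $n$ these positions lie in $y'$ and are at least $k$ apart. The $j$th position is an odd multiple of $2^j$, so the congruence can be met by setting the check bits in the order $j=0,1,\dots,s-1$. This adds $s\le\log n+1$ bits to the redundancy in Theorem~\ref{thm:code}.
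\end{IEEEproof}

\section{Balanced Mutually Uncorrelated Codes}\label{sec:balanced}

A binary word is \emph{balanced} if it has as many zeros as ones. It is a \emph{Dyck word} if, in addition, no prefix has more ones than zeros. Bilotta et al.~\cite{BPP} built MU codes from Dyck words, and their idea combines readily with both distance constraints.

\begin{theorem}\label{thm:balanced}
For fixed $d_h,d_m$ and even $n$, the optimal redundancy of balanced binary $(d_h,d_m)$-MU codes is
$$\Big(\Big\lfloor\frac{d_h+1}2\Big\rfloor+\frac12\Big)\log n+O(1).$$
\end{theorem}
\begin{IEEEproof}
Let $\tau=\lfloor(d_h-1)/2\rfloor$, and fix a Dyck word $\sigma'$ that contains $\sigma$. There are $\Theta(2^n/n^{3/2})$ words $0^d\sigma'w1^d$ of length $n$ with $w$ a Dyck word. In a prefix of length $i$ the zeros outnumber the ones by at least $\min\{i,n-i,d\}$, and in a suffix of length $i$ the reverse holds. Their weights therefore differ by at least this amount. Together with~\eqref{eq:sigma}, this shows that the code is $(1,d)$-MU. Some coset of a BCH code of distance $d_h$ contains a fraction $\Omega(n^{-\tau})$ of it.

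Conversely, fix the first and last $\lfloor n/4\rfloor$ symbols in a balanced code. The middle parts have a common length $N\ge n/2$ and a common weight. Their balls of radius $\tau$ are disjoint and lie in $2\tau+1$ weight classes, each of size $O(2^N/\sqrt N)$. So there are $O(2^N/N^{\tau+1/2})$ middle parts, and Lemma~\ref{lem:ends} completes the proof.
\end{IEEEproof}

\section{Conclusion}\label{sec:conc}

We proved that $nq^{-n}A_{MU}(n,q,1,d)$ converges for every $q$ and $d$, and we identified the limit as a positive computable constant. Table~\ref{tbl} compares our redundancy results with the earlier ones. Its first two rows are attained with linear-time encoding and decoding. It remains open to find $\gamma_{q,d}$ in closed form for some $d\ge2$, and to determine the leading constant when $d_h\ge2$.

\begin{table}[h]
\centering
\caption{Redundancy of binary codes, up to additive constants}\label{tbl}
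\renewcommand{\arraystretch}{1.5}
\begin{tabular}{|c|c|c|c|}
\hline
Code & Lower bound in~\cite{LY} & Construction in~\cite{LY} & Optimal value\\
\hline
$(d_h,d_m)$-MU & $\lfloor\frac{\min\{d_h,2d_m\}+1}2\rfloor\log n$ & $\lfloor\frac{d_h+1}2\rfloor\log n+(d_m-1)\log\log n$ & $\lfloor\frac{d_h+1}2\rfloor\log n$\\
\hline
$(4,d_m)$-EMU & $2\log n$, for $d_m\ge4$ & $2\log n+(d_m-1)\log\log n$ & $2\log n$\\
\hline
Balanced $(d_h,d_m)$-MU & $1.5\log n$ & $1.5\log n$, for $d_h=d_m=1$ & $(\lfloor\frac{d_h+1}2\rfloor+\frac12)\log n$\\
\hline
\end{tabular}
\end{table}

\begin{thebibliography}{99}
\bibitem{AS} N. Alon and J. H. Spencer, \emph{The Probabilistic Method}, 4th ed. Wiley, 2016.
\bibitem{BPP} S. Bilotta, E. Pergola, and R. Pinzani, ``A new approach to cross-bifix-free sets,'' \emph{IEEE Trans. Inf. Theory}, vol. 58, pp. 4058--4063, 2012.
\bibitem{B26} S. R. Blackburn, ``A tight upper bound on non-overlapping codes,'' arXiv:2611.21913, 2026.
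\bibitem{BEKS} S. R. Blackburn, N. Nasr Esfahani, D. L. Kreher, and D. R. Stinson, ``Constructions and bounds for codes with restricted overlaps,'' arXiv:2211.10309, 2022.
\bibitem{C26} Y. M. Chee, ``A proof of Blackburn's conjecture on non-overlapping codes,'' arXiv:2611.28776, 2026.
\bibitem{C13} Y. M. Chee, H. M. Kiah, P. Purkayastha, and C. Wang, ``Cross-bifix-free codes within a constant factor of optimality,'' \emph{IEEE Trans. Inf. Theory}, vol. 59, pp. 4668--4674, 2013.
\bibitem{DM} A. Dvoretzky and T. Motzkin, ``A problem of arrangements,'' \emph{Duke Math. J.}, vol. 14, pp. 305--313, 1947.
\bibitem{F19} E. Fimmel, C. Michel, F. Pirot, J.-S. Sereni, and L. Str\"ungmann, ``Comma-free codes over finite alphabets,'' preprint hal-02376793, 2019.
\bibitem{G60} E. N. Gilbert, ``Synchronization of binary messages,'' \emph{IRE Trans. Inf. Theory}, vol. 6, pp. 470--477, 1960.
\bibitem{GL} I. Gy\H{o}ri and G. Ladas, \emph{Oscillation Theory of Delay Differential Equations with Applications}. Oxford Univ. Press, 1991.
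\bibitem{L64} V. I. Levenshtein, ``Decoding automata, invariant with respect to the initial state,'' \emph{Problemy Kibernet.}, vol. 12, pp. 125--136, 1964.
\bibitem{L65} V. I. Levenshtein, ``Binary codes capable of correcting deletions, insertions, and reversals,'' \emph{Dokl. Akad. Nauk SSSR}, vol. 163, pp. 845--848, 1965.
\bibitem{L69} V. I. Levenshtein, ``Bounds for codes ensuring error correction and synchronization,'' \emph{Probl. Peredachi Inf.}, vol. 5, no. 2, pp. 3--13, 1969.
\bibitem{L70} V. I. Levenshtein, ``Maximum number of words in codes without overlaps,'' \emph{Probl. Peredachi Inf.}, vol. 6, no. 4, pp. 88--90, 1970.
\bibitem{LY} M. Levy and E. Yaakobi, ``Mutually uncorrelated codes for DNA storage,'' arXiv:1804.05371, 2018.
\bibitem{S24} L. Stanovnik, M. Mo\v{s}kon, and M. Mraz, ``In search of maximum non-overlapping codes,'' \emph{Des. Codes Cryptogr.}, vol. 92, pp. 1299--1326, 2024.
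\bibitem{T51} A. Tarski, \emph{A Decision Method for Elementary Algebra and Geometry}. Univ. California Press, 1951.
\bibitem{T84} G. Tenengolts, ``Nonbinary codes, correcting single deletion or insertion,'' \emph{IEEE Trans. Inf. Theory}, vol. 30, pp. 766--769, 1984.
\bibitem{WI} A. J. van Wijngaarden and K. A. S. Immink, ``Construction of maximum run-length limited codes using sequence replacement techniques,'' \emph{IEEE J. Sel. Areas Commun.}, vol. 28, pp. 200--207, 2010.
\bibitem{Y15} S. M. H. T. Yazdi, Y. Yuan, J. Ma, H. Zhao, and O. Milenkovic, ``A rewritable, random-access DNA-based storage system,'' \emph{Sci. Rep.}, vol. 5, art. 14138, 2015.
\bibitem{Z26} D. Zakharov, ``An isoperimetric inequality for word overlap,'' arXiv:2602.20143, 2026.
\end{thebibliography}

\end{document}
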